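\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Problem}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{The Maximum Number of Common Complements \\ of a Family of Subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Optimal linear codes are the common complements of suitable families of subspaces. Gruica and Ravagnani asked how many common complements a family of given size can have. We answer this question exactly over $\F_2$: for $L \le 2^{km}$, the maximum for $L$ subspaces of codimension $k$ in $\F_2^{k+m}$ is $2^{km-\lceil \log_2 L\rceil}$. We also show that the pairs of mutually complementary binary families with the largest product of sizes are precisely the pairs of Schubert cells. Over an arbitrary finite field we reduce the product problem to the case of points and hyperplanes. This gives the exact maximum over $\F_3$ and the exact order of magnitude as the field size grows. We then prove that the largest proportion of common complements of $L$ subspaces is $L^{-1+o(1)}$, uniformly in the dimensions and in the field. Finally, we show that common complements are sparse whenever $L/q \to +\infty$, with no assumption on how the subspaces intersect.
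\end{abstract}

\maketitle

\section*{Introduction}

A \textit{common complement} of a family $\mA$ of subspaces of codimension $k$ in $\F_q^{k+m}$ is a $k$-subspace that meets every member of $\mA$ trivially. Linear MDS codes and linear MRD codes both arise in this way. Gruica and Ravagnani~\cite{GR} therefore posed the problem of bounding the number of common complements of a general family, and used their bounds to prove that MRD codes are sparse over large fields, with few exceptions.

The upper bound of~\cite{GR} is a second moment estimate, and it requires control of the pairwise intersections in $\mA$. If $2 \le k,m$ and the members are allowed to meet in dimension $m-1$, then its form in terms of $|\mA|$ and the largest intersection only bounds the proportion of common complements by about $1/2$, however large $\mA$ is. In particular, the prediction that common complements become sparse once $|\mA|$ outgrows $q$ is left open for such families~\cite[Remark~4.8]{GR}.

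In this paper we treat arbitrary families. Our first result is an exact solution over the binary field: for $1 \le L \le 2^{km}$, the largest number of common complements of $L$ subspaces is
$$2^{km-\lceil \log_2 L\rceil};$$
see Theorem~\ref{thm:binary}. Thus $|\mA|\,|\mB| \le 2^{km}$ whenever $\mB$ consists of common complements of $\mA$. Equality holds only when $\mA$ and $\mB$ are complementary Schubert cells of one flag (Theorem~\ref{thm:equality}).

Over a general field we prove that
\begin{equation}\label{eq:intro}
|\mA|\,|\mB| \le \kappa_q^{\min\{k,m\}}\, q^{km},
\end{equation}
where $\kappa_q \le q$ is the best constant for points and hyperplanes (Theorem~\ref{thm:main}). For every $q$ and $k$, the factor $\kappa_q^k$ is optimal as $m \to +\infty$. We also show that $\kappa_3=4/3$, and that~\eqref{eq:intro} is attained over $\F_3$ for all $k$ and $m$.

The third result removes the dependence on the dimensions. The proportion of common complements of any $L$ subspaces is at most
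$$3\,q^{6\lceil \sqrt{\log_q L}\,\rceil}/L;$$
see Theorem~\ref{thm:dimfree}. For every $q \ge 3$ this is best possible up to the constants. Lastly, Theorem~\ref{thm:threshold} confirms the above prediction on sparseness for all families.

The case of points against subspaces goes back to Haemers~\cite{Hae} and to De Winter, Schillewaert and Verstraete~\cite{DSV}. Mutually complementary families also appear in communication complexity, as monochromatic rectangles for subspace disjointness and matrix singularity; see~\cite{CS,SW,SS}. For two sets of $n \times n$ matrices with invertible differences, a product bound of order $q^{n^2+n}$ can be derived from the Fourier spectrum of the nonsingular matrices computed in~\cite{SW,SS}, so we do not claim that exponent as new. That bound exceeds the truth by a factor exponential in $n$ over $\F_2$ and $\F_3$, and it is trivial for families with fewer than about $q^n$ members. The corresponding question for affine spaces of invertible matrices was settled by Quinlan~\cite{Qui} and de Seguins Pazzis~\cite{dSP}. Our method is a direct induction, in which a common complement is built one point at a time.

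Our results concern families of which only the size is known. They do not determine the rate at which the density of MRD codes decays, and we leave that question open; see Remark~\ref{rem:mrd}.

\medskip

\noindent\textbf{Outline.} Section~\ref{sec:prel} states the problems and gives the basic example. Section~\ref{sec:points} treats points and hyperplanes. In Section~\ref{sec:bounds} we set up the induction and prove~\eqref{eq:intro}. The binary field is the subject of Section~\ref{sec:binary}, and Section~\ref{sec:asy} contains the asymptotic results. Section~\ref{sec:appl} applies the method to cones and to sets of matrices. The computation of $\kappa_3$ is in the Appendix.

\section{Problem Formulation}\label{sec:prel}

Throughout, $q$ is a prime power and $k,m \ge 0$ are integers. Unless stated otherwise, $X$ is a vector space of dimension $k+m$ over $\F_q$. A \textbf{point} is a $1$-subspace. We write $\qb{a}{b}$ for the $q$-binomial coefficient and $[a]=(q^a-1)/(q-1)$. All families of subspaces are sets, so their members are distinct.

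\begin{definition}
A family of \textbf{type} $(k,m)$ is a non-empty set $\mA$ of $m$-subspaces of $X$. We denote by $\mC(\mA)$ the set of its common complements, and we let
$$\lambda(\mA):=\frac{|\mA|\,|\mC(\mA)|}{q^{km}}.$$
If $\emptyset \neq \mB \subseteq \mC(\mA)$, then $(\mA,\mB)$ is a \textbf{complementary pair} of type $(k,m)$. The maximum of $\lambda(\mA)$ over the families of type $(k,m)$ is denoted by $\Lambda_q(k,m)$.
\end{definition}

A single $m$-subspace has $q^{km}$ complements, so $\lambda(\mA)=1$ when $|\mA|=1$. Since $\qb{k+m}{k} \ge q^{km}$, the proportion of common complements among all $k$-subspaces is at most $\lambda(\mA)/|\mA|$. The following is the upper bound part of~\cite[Problem~1]{GR}, for families of which only the size is prescribed.

\begin{problem}\label{pb:max}
Determine the largest value of $|\mC(\mA)|$ for a family $\mA$ of type $(k,m)$ and given size. In particular, determine $\Lambda_q(k,m)$.
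\end{problem}

\begin{problem}\label{pb:sparse}
Fix $k$ and $m$. Does the proportion of common complements tend to $0$ along every sequence of families $\mA_q$ of type $(k,m)$ with $|\mA_q|/q \to +\infty$?
\end{problem}

\begin{remark}\label{rem:dual}
The annihilators of the members of $\mA$ form a family $\mA^\perp$ of type $(m,k)$ in the dual space. It has the same size and the same number of common complements as $\mA$. Hence $\Lambda_q(k,m)=\Lambda_q(m,k)$. Note also that $\Lambda_q(0,m)=1$.
\end{remark}

\begin{example}\label{ex:schubert}
Fix a flag $\{0\}=X_0<X_1<\dots<X_{k+m}=X$. For $I \subseteq \{1,\dots,k+m\}$, the \textbf{Schubert cell} $\Omega_I$ consists of the subspaces $A$ with
$$\{i \mid A \cap X_i \neq A \cap X_{i-1}\}=I.$$
Counting reduced echelon forms gives $|\Omega_I|=q^{e(I)}$, where $e(I)$ is the number of pairs $j<i$ with $i \in I$ and $j \notin I$.

Let $|I|=m$ and let $I^c$ be the complement of $I$. A non-zero vector of a member of $\Omega_I$ lies in $X_i \setminus X_{i-1}$ for some $i \in I$. Therefore $(\Omega_I,\Omega_{I^c})$ is a complementary pair, which we call a \textbf{Schubert pair}. We have $e(I)+e(I^c)=km$, and $e(I)$ takes every value from $0$ to $km$.
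\end{example}

\section{Counting Points and Hyperplanes}\label{sec:points}

This section is concerned with the case $k=1$, on which our induction rests.

\begin{notation}
We let $\kappa_q(m):=\Lambda_q(1,m)$ and $\kappa_q:=\sup_m \kappa_q(m)$. Thus $\kappa_q(m)\,q^m$ is the largest value of $fu$, where $f$ hyperplanes of $\F_q^{m+1}$ all miss the same $u$ points.
\end{notation}

The first part of the next lemma is a standard incidence estimate; see~\cite{Hae,DSV} and~\cite{GR}. We include the short proof.

\begin{lemma}\label{lem:points}
Take $f \ge 1$ distinct hyperplanes of $\F_q^{m+1}$, and let $u$ be the number of points that lie on none of them.
\begin{enumerate}
\item We have $u \le q^m$ and $fu \le q^{m+1}$.
\item If $q=2$, then $u \le 2^{m-\lceil \log_2 f\rceil}$, and the vectors that lie on none of the hyperplanes form an affine subspace or the empty set.
\end{enumerate}
\end{lemma}

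\begin{proof}
(1) A single hyperplane misses $q^m$ points. For the second bound, consider the functions $q\mathbf{1}_H-1$ on $\F_q^{m+1}$, where $H$ runs over the given hyperplanes. They are pairwise orthogonal and each has mean square $q-1$. Their sum equals $-f$ on $(q-1)u$ vectors. Hence $(q-1)uf^2 \le f(q-1)q^{m+1}$.

(2) Assume $u>0$. Let $\ell_1,\dots,\ell_f$ be the functionals that define the hyperplanes, and let $d$ be the dimension of their span. The vectors in question are the solutions of $\ell_1=\dots=\ell_f=1$, so $u=2^{m+1-d}$. All the $\ell_i$ take the value $1$ at one solution. They therefore lie in an affine hyperplane of their span, and $f \le 2^{d-1}$.
\end{proof}

\begin{proposition}\label{prop:kappa}
The following hold.
\begin{enumerate}
\item $q/4 \le \lfloor (q+1)^2/4\rfloor/q=\kappa_q(1) \le \kappa_q \le q$.
\item $\kappa_2=1$ and $\kappa_3=4/3$.
\item If $q$ is a power of $4$, then $\kappa_q(2)=(q-\sqrt q+1)^2/q$.
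\end{enumerate}
\end{proposition}

\begin{proof}
For $m=1$ we have $f+u=q+1$, which gives $\kappa_q(1)$. The bounds $\kappa_q \le q$ and $\kappa_2 \le 1$ follow from Lemma~\ref{lem:points}. The bound $\kappa_3 \le 4/3$ is proved in the Appendix. Part~(3) restates a theorem of Haemers: for such $q$, the largest product of the sizes of a set of points and a set of lines of $\mathrm{PG}(2,q)$ without incidences is $q(q-\sqrt q+1)^2$; see~\cite{DSV}.
\end{proof}

\section{Upper and Lower Bounds}\label{sec:bounds}

We now relate a family of codimension $k$ to families of codimension $k-1$.

\begin{notation}\label{not:f}
Let $\mA$ be a non-empty family of $m$-subspaces. For an $(m+1)$-subspace $E$, let $f(E)$ be the number of members of $\mA$ contained in $E$, and let $u(E)$ be the number of points of $E$ on none of these members. By the definition of $\kappa_q(m)$,
\begin{equation}\label{eq:fu}
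f(E)\,u(E) \le \kappa_q(m)\,q^m.
\end{equation}
A point $P$ is \textbf{free} if it lies on no member of $\mA$. In that case we let
$$\mA/P:=\{(A+P)/P \mid A \in \mA\}.$$
\end{notation}

Let $P$ be free. The members of $\mA/P$ are $m$-subspaces of $X/P$. The fiber of the map $A \mapsto A+P$ over $E$ consists of all the $f(E)$ members contained in $E$. Moreover, a subspace $B \ge P$ meets every member of $\mA$ trivially if and only if $B/P$ meets every member of $\mA/P$ trivially.

We use this reduction in two ways. In the first, the point $P$ is chosen inside a space $E$ that contains as many members as possible.

\begin{lemma}\label{lem:greedy}
Let $\mA$ have type $(k,m)$, with $k \ge 1$ and $\mC(\mA) \neq \emptyset$. Choose $E$ such that $f=f(E)$ is maximum. There is a family $\mA'$ of type $(k-1,m)$, with exactly $\lceil |\mA|/f\rceil$ members, such that
$$|\mC(\mA)| \le u(E)\,|\mC(\mA')|.$$
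In particular, $\lambda(\mA) \le \kappa_q(m)\,\lambda(\mA')$ and $|\mC(\mA)| \le q^{km+1}/f$.
\end{lemma}

\begin{proof}
A common complement meets $E$ in exactly one point, because it is a complement of a hyperplane of $E$. This point is free, and $E$ has at most $u(E)$ free points. So some free point $P$ of $E$ satisfies $|\mC(\mA)| \le u(E)\,|\mC(\mA/P)|$.

By the maximality of $f$, every fiber of $A \mapsto A+P$ has at most $f$ elements. Hence $|\mA/P| \ge \lceil |\mA|/f\rceil$, and we can take for $\mA'$ any subfamily of $\mA/P$ of that size.

The bound on $\lambda(\mA)$ follows from $|\mA| \le f\,|\mA'|$ and~\eqref{eq:fu}. The last bound follows from $|\mC(\mA')| \le q^{(k-1)m}$ and Lemma~\ref{lem:points}(1).
\end{proof}

In the second reduction we average over $P$. Here the ambient space may be larger.

\begin{lemma}\label{lem:average}
Let $k \ge 1$ and $\dim X \ge k+m$. Let $\mA$ and $\mB$ be non-empty families of $m$-subspaces and of $k$-subspaces of $X$, with $A \cap B=\{0\}$ for all $A \in \mA$ and $B \in \mB$. Write $\mB_P$ for the set of members of $\mB$ through a point $P$, and let $v(E) \le u(E)$ be the number of points $P \le E$ with $\mB_P \neq \emptyset$.

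Suppose that $|\mA/P|\,|\mB_P| \le R$ whenever $\mB_P \neq \emptyset$. Then
$$|\mA|\,|\mB| \le \frac{R}{[k]\,|\mA|}\sum_{A \in \mA}\ \sum_{E>A} f(E)\,v(E),$$
where $E$ runs over the $(m+1)$-subspaces that contain $A$.
\end{lemma}

\begin{proof}
Let $\mB_P \neq \emptyset$, so that $P$ is free. We have $|\mA|=\sum_{E \ge P} f(E)$, and this sum has $|\mA/P|$ non-zero terms. The Cauchy--Schwarz inequality gives
$$|\mA|^2\,|\mB_P| \le |\mA/P|\,|\mB_P|\sum_{E \ge P} f(E)^2 \le R\sum_{E \ge P} f(E)^2.$$
Now sum over $P$. The left side adds up to $|\mA|^2\,[k]\,|\mB|$. The right side adds up to $R\sum_E f(E)^2v(E)$, and this is $R$ times the double sum in the statement.
\end{proof}

For lower bounds we glue pairs along a subspace.

\begin{lemma}\label{lem:product}
Let $(\mA_i,\mB_i)$ be a complementary pair of type $(k_i,m_i)$, for $i=1,2$. There is a complementary pair $(\mA,\mB)$ of type $(k_1+k_2,m_1+m_2)$ with
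$$|\mA|=|\mA_1|\,|\mA_2|\,q^{k_1m_2}, \qquad |\mB|=|\mB_1|\,|\mB_2|\,q^{k_2m_1}.$$
In particular, $\Lambda_q(k_1+k_2,m_1+m_2) \ge \Lambda_q(k_1,m_1)\,\Lambda_q(k_2,m_2)$.
\end{lemma}

\begin{proof}
Place the first pair in a subspace $Y \le X$ and the second in $X/Y$. Let $\mA$ consist of the subspaces $A$ with $A \cap Y \in \mA_1$ and $(A+Y)/Y \in \mA_2$, and define $\mB$ in the same way.

If $A \in \mA$ and $B \in \mB$, then $A \cap B$ has zero image in $X/Y$. It therefore lies in $(A \cap Y) \cap (B \cap Y)=\{0\}$. The subspaces $A$ with $A \cap Y=A_1$ and $(A+Y)/Y=A_2$ correspond to the linear maps $A_2 \to Y/A_1$. This gives $|\mA|$, and $|\mB|$ is found in the same way.
\end{proof}

We can now establish the main result of this section. By Remark~\ref{rem:dual}, it is no restriction to assume $k \le m$.

\begin{theorem}\label{thm:main}
For every $q$ and all $1 \le k \le m$ we have
$$\kappa_q(\lfloor m/k\rfloor)^k \le \Lambda_q(k,m) \le \kappa_q(m)^k.$$
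In particular, the following hold.
\begin{enumerate}
\item $\Lambda_2(k,m)=1$ and $\Lambda_3(k,m)=(4/3)^k$.
\item $\lim_{m \to +\infty}\Lambda_q(k,m)=\kappa_q^k$.
\item $(q/4)^k \le \Lambda_q(k,m) \le q^k$.
\item If $m \ge 2k$, then $\Lambda_q(k,m) \sim q^k$ as $q \to +\infty$ through the powers of $4$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{lem:greedy} gives $\Lambda_q(k,m) \le \kappa_q(m)\,\Lambda_q(k-1,m)$, and the upper bound follows by induction on $k$. For the lower bound, use Lemma~\ref{lem:product} to glue $k$ extremal pairs of type $(1,\lfloor m/k\rfloor)$ and the trivial pair of type $(0,m-k\lfloor m/k\rfloor)$.

Gluing a trivial pair also shows that $\kappa_q(m)$ is non-decreasing in $m$. The four consequences now follow from Proposition~\ref{prop:kappa}.
\end{proof}

\section{The Binary Case}\label{sec:binary}

Over $\F_2$ the induction loses nothing, and it solves Problem~\ref{pb:max} for every size.

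\begin{theorem}\label{thm:binary}
Let $q=2$ and $1 \le L \le 2^{km}$. The maximum of $|\mC(\mA)|$ over the families of type $(k,m)$ with $L$ members is
$$2^{km-\lceil \log_2 L\rceil}.$$
A family with more than $2^{km}$ members has no common complement.
\end{theorem}

\begin{proof}
We show by induction on $k$ that every family with $L$ members satisfies $|\mC(\mA)| \le 2^{km-\lceil \log_2 L\rceil}$. This also gives the last claim.

If $k=0$, then $L=1$ and the bound holds. Let $k \ge 1$ and $\mC(\mA) \neq \emptyset$. Take $E$, $f$ and $\mA'$ as in Lemma~\ref{lem:greedy}, and put $L'=|\mA'|$. Lemma~\ref{lem:points}(2) and the induction hypothesis give
$$|\mC(\mA)| \le 2^{m-\lceil \log_2 f\rceil}\cdot 2^{(k-1)m-\lceil \log_2 L'\rceil}.$$
Since $L \le fL'$, we have $\lceil \log_2 L\rceil \le \lceil \log_2 f\rceil+\lceil \log_2 L'\rceil$, and the bound follows.

By Example~\ref{ex:schubert}, it is attained by any $L$ members of a Schubert cell $\Omega_I$ with $e(I)=\lceil \log_2 L\rceil$.
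\end{proof}

\begin{theorem}\label{thm:equality}
Let $q=2$. A complementary pair $(\mA,\mB)$ of type $(k,m)$ satisfies $|\mA|\,|\mB|=2^{km}$ if and only if it is a Schubert pair.
\end{theorem}

\begin{proof}
Schubert pairs attain the bound. For the converse we use induction on $k+m$, the case $km=0$ being trivial. Let $k,m \ge 1$. Call a non-zero vector \textit{red} if it lies in a member of $\mA$, and \textit{blue} if it lies in a member of $\mB$. No vector has both colors.

\underline{Step 1}. By Theorem~\ref{thm:binary}, we can apply Lemma~\ref{lem:average} with $R=2^{(k-1)m}$. The double sum there has $[k]\,|\mA|$ terms, and each satisfies
$$f(E)\,v(E) \le f(E)\,u(E) \le 2^m.$$
As $|\mA|\,|\mB|=2^{km}$, all these inequalities are equalities. So $v(E)=u(E)$ for every $(m+1)$-space $E$ that contains a member of $\mA$. Hence every non-zero vector of $E$ is red or blue, and by Lemma~\ref{lem:points}(2) the blue vectors of $E$ form an affine subspace. Symmetrically, the red vectors of a $(k+1)$-space that contains a member of $\mB$ form an affine subspace.

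\underline{Step 2}. Fix $A \in \mA$ and $B \in \mB$. For non-zero $a \in A$ and $b \in B$, let
$$S_b:=\{x \in A \mid x+b \text{ is blue}\}, \qquad T_a:=\{y \in B \mid a+y \text{ is red}\}.$$
By Step 1 these are linear subspaces, and exactly one of $a \in S_b$ and $b \in T_a$ holds.

We claim that the spaces $S_b$ form a chain. Otherwise there are $a \in S_b \setminus S_{b'}$ and $a' \in S_{b'} \setminus S_b$. Then $a+a'$ lies in neither $S_b$ nor $S_{b'}$. So $b,b' \in T_{a+a'}$, and therefore $b+b' \in T_{a+a'}$.

On the other hand, $b \notin T_a$ and $b' \in T_a$. So $b+b' \notin T_a$, which means that $a \in S_{b+b'}$. In the same way $a' \in S_{b+b'}$. Hence $a+a' \in S_{b+b'}$, a contradiction.

\underline{Step 3}. Let $S_{b_0}$ be the smallest space of the chain. If $S_{b_0}=\{0\}$, then $b_0$ is the only blue vector of $A+\langle b_0\rangle$. Every member of $\mB$ meets this space non-trivially, so every member of $\mB$ contains $b_0$.

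If instead $S_{b_0}$ contains a non-zero vector $a_0$, then $a_0 \in S_b$ for all $b$, and so $T_{a_0}=\{0\}$. The same argument then shows that every member of $\mA$ contains $a_0$.

By symmetry, we may assume that all members of $\mB$ contain a point $P$. The fibers of $A \mapsto A+P$ have at most $2^m$ elements. Therefore $\mA/P$ and $\{B/P \mid B \in \mB\}$ form a complementary pair of type $(k-1,m)$ whose product of sizes is at least $2^{(k-1)m}$. By Theorem~\ref{thm:binary} and induction, it is a Schubert pair.

Lift its flag to a flag of $X$ with $X_1=P$. Then $\mA \subseteq \Omega_I$ and $\mB \subseteq \Omega_{I^c}$ for some $I$ with $1 \notin I$. Comparing sizes shows that both inclusions are equalities.
\end{proof}

One consequence is that the obvious certificate for complementarity, which is to write down one of the two subspaces, is exactly optimal over $\F_2$.

\begin{corollary}
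Let $q=2$. The smallest number of products $\mA \times \mB$, with $(\mA,\mB)$ a complementary pair of type $(k,m)$, that together cover all pairs $(A,B)$ with $A \oplus B=X$ and $\dim B=k$ is $\qb{k+m}{k}$.
\end{corollary}

\begin{proof}
There are $\qb{k+m}{k}2^{km}$ such pairs $(A,B)$, and each product covers at most $2^{km}$ of them. The products $\{A\} \times \mC(\{A\})$ form a cover of the stated size.
\end{proof}

\section{Asymptotic Results}\label{sec:asy}

For $q \ge 3$, the factor $\kappa_q^{\min\{k,m\}}$ is wasteful when $\mA$ is small compared with the dimensions. In this section we replace it by a factor that depends only on $q$ and $|\mA|$.

\begin{definition}
The \textbf{distance} of two $m$-subspaces $A$ and $A'$ is $m-\dim(A \cap A')$. They are \textbf{neighbors} if their distance is $1$. A \textbf{clique} of $\mA$ is either the set of members contained in a given $(m+1)$-space, or the set of members that contain a given $(m-1)$-space.
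\end{definition}

Passing to $\mA^\perp$ interchanges the two kinds of cliques. We need two standard facts on the Grassmann graph.

\begin{lemma}\label{lem:grassmann}
Let $A_0,A \in \mA$ have distance $j$.
\begin{enumerate}
\item The neighbors of $A$ in $\mA$ that are not at distance $j+1$ from $A_0$ are covered by $2[j]$ cliques.
\item At most $[j]^2$ neighbors of $A$ are at distance $j-1$ from $A_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a neighbor $A'$ of $A$, put $E=A+A'$ and $F=A \cap A'$. There are $[j]$ possible spaces $E$ with $E \le A_0+A$, and $[j]$ possible spaces $F$ with $F \ge A_0 \cap A$.

If neither inclusion holds, then $A_0 \cap E=A_0 \cap A$. So $A_0 \cap A'=A_0 \cap F$, which has dimension $m-j-1$. This proves~(1).

If $A'$ is at distance $j-1$ from $A_0$, then comparing dimensions shows that both inclusions hold and that $A'=F+(A_0 \cap E)$. This proves~(2).
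\end{proof}

The next lemma says that a small family without large cliques has few pairs of neighbors.

\begin{lemma}\label{lem:degree}
Let $t \ge 1$ be an integer. Suppose that $|\mA| \le q^{t^2}$ and that every clique of $\mA$ has at most $q^{2t}$ members. Then the average number of neighbors in $\mA$ of a member of $\mA$ is at most $8q^{3t}$.
\end{lemma}

\begin{proof}
Suppose not. Repeatedly delete members that have fewer than $4q^{3t}$ neighbors left. We end with a non-empty subfamily $\mA'$ in which every member has at least $4q^{3t}$ neighbors.

Fix $A_0 \in \mA'$, and let $n_j$ be the number of members of $\mA'$ at distance $j$ from $A_0$. Let $0 \le j<t$. By Lemma~\ref{lem:grassmann}(1), a member at distance $j$ has at least $4q^{3t}-2[j]q^{2t} \ge 2q^{3t}$ neighbors in $\mA'$ at distance $j+1$. By Lemma~\ref{lem:grassmann}(2), each member at distance $j+1$ is counted in this way at most $[j+1]^2 \le q^{2t}$ times. Hence $n_{j+1} \ge 2q^t n_j$. This gives $n_t \ge (2q^t)^t>q^{t^2}$, a contradiction.
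\end{proof}

\begin{theorem}\label{thm:dimfree}
Let $\mA$ be a family of any type $(k,m)$ over $\F_q$, let $L=|\mA|$, and let $t=\lceil \sqrt{\log_q L}\,\rceil$. Then
$$|\mC(\mA)| \le \frac{3\,\kappa_q^{6t}}{L}\,q^{km} \le \frac{3\,q^{6t}}{L}\,q^{km}.$$
\end{theorem}

\begin{proof}
For $q=2$ this follows from Theorem~\ref{thm:binary}, so let $q \ge 3$. Put
$$c_k:=\prod_{i=7}^{k}\bigl(1+8q^{-(i-1)/2}\bigr) \le \exp\left(\frac{8\cdot 3^{-3}}{1-3^{-1/2}}\right)<3.$$
We prove by induction on $k+m$ that, for every integer $t \ge 0$, a family $\mA$ of type $(k,m)$ with $|\mA| \le q^{t^2}$ satisfies
$$\lambda(\mA) \le c_k\,\kappa_q^{6t}.$$
This is clear if $t=0$ or $\mC(\mA)=\emptyset$. If $k \le 6t$, it follows from $\Lambda_q(k,m) \le \kappa_q^k$. So assume that $t \ge 1$, $k \ge 6t+1$ and $\mC(\mA) \neq \emptyset$. Let $f$ be the size of a largest clique.

\underline{Case 1}: $f>q^{2t}$. Apply Lemma~\ref{lem:greedy} to $\mA$ or to $\mA^\perp$, according to the kind of the largest clique. In the second case, pass to annihilators again. We obtain a family $\mA'$ of type $(k-1,m)$ or $(k,m-1)$ with
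$$|\mA'|=\lceil |\mA|/f\rceil \le q^{(t-1)^2}, \qquad \lambda(\mA) \le \kappa_q\,\lambda(\mA').$$
By induction, $\lambda(\mA) \le c_k\,\kappa_q^{6(t-1)+1}$, which suffices because $\kappa_q \ge 1$.

\underline{Case 2}: $f \le q^{2t}$. For every free point $P$, the family $\mA/P$ has at most $q^{t^2}$ members. By induction, we can apply Lemma~\ref{lem:average} with $\mB=\mC(\mA)$ and $R=c_{k-1}\kappa_q^{6t}q^{(k-1)m}$. Using $v(E) \le q^m$ we get
$$\lambda(\mA) \le c_{k-1}\,\kappa_q^{6t}\cdot\frac{1}{[k]\,|\mA|}\sum_{A \in \mA}\ \sum_{E>A} f(E).$$
Each $A$ lies in $[k]$ spaces $E$, and each neighbor of $A$ lies in exactly one of these. So the last factor equals $1+\Delta/[k]$, where $\Delta$ is the average number of neighbors. By Lemma~\ref{lem:degree} and $3t \le (k-1)/2$, this factor is at most
$$1+8q^{3t-(k-1)} \le 1+8q^{-(k-1)/2}=c_k/c_{k-1}. \qedhere$$
\end{proof}

\begin{remark}
By Example~\ref{ex:schubert}, for every $L$ there is a family with $L$ members and at least $q^{km}/(qL)$ common complements. Recall also that $\qb{k+m}{k}<4q^{km}$. Hence the largest proportion of common complements of $L$ subspaces, over all dimensions, is $L^{-1+o(1)}$ as $\log_q L \to +\infty$, uniformly in $q$.

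For $q \ge 3$ the square root in Theorem~\ref{thm:dimfree} cannot be avoided. Gluing $j$ extremal pairs of type $(1,1)$ with Lemma~\ref{lem:product} gives a family with $L \le q^{j(j+1)/2} \le q^{j^2}$ members. As $\kappa_q(1) \ge q^{1/4}$, this family satisfies
$$\lambda(\mA) \ge \kappa_q(1)^j \ge q^{\frac14\sqrt{\log_q L}}.$$
\end{remark}

We close the section by answering Problem~\ref{pb:sparse}. Here we use the second moment bound of~\cite[Theorem~3.6 and Lemma~4.9]{GR}, which we now recall. Fix $k,m \ge 1$ with $k+m \ge 3$. Let $\nu(A,A')$ be the number of $k$-spaces that meet both $A$ and $A'$ non-trivially, and let $\nu_0=\nu(A,A)$. The number of $k$-spaces that are not common complements of $\mA$ is at least
$$\frac{\nu_0^2\,|\mA|^2}{\sum_{A,A' \in \mA}\nu(A,A')}.$$
As $q \to +\infty$ we have $\nu_0 \sim q^{km-1}$. Moreover, $\nu(A,A') \le (2+o(1))q^{km-2}$ for neighbors, and $\nu(A,A') \sim q^{km-2}$ at distance at least $2$. Thus, if $\rho$ is the proportion of pairs in $\mA^2$ that are neighbors, then
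\begin{equation}\label{eq:second}
1-\frac{|\mC(\mA)|}{\qb{k+m}{k}} \ge \frac{1-o(1)}{1+\rho+q/|\mA|}.
\end{equation}

\begin{theorem}\label{thm:threshold}
Fix $k,m \ge 1$, and let $\mA_q$ be families of type $(k,m)$ with $|\mA_q|/q \to +\infty$ as $q \to +\infty$. Then $|\mC(\mA_q)|/\qb{k+m}{k} \to 0$.
\end{theorem}

\begin{proof}
The hypothesis forces $k+m \ge 3$. Write $L=|\mA_q|$ and $\varepsilon=(q/L)^{1/3}$, so that $\varepsilon \to 0$.

If some clique has at least $\varepsilon^2L=q/\varepsilon$ members, then Lemma~\ref{lem:greedy}, applied to $\mA_q$ or to $\mA_q^\perp$, gives $|\mC(\mA_q)| \le \varepsilon q^{km}$. Assume from now on that all cliques are smaller.

If every member has fewer than $\varepsilon L$ neighbors in $\mA_q$, let $\mA'=\mA_q$. Otherwise, choose a member $A_0$ with at least $\varepsilon L$ neighbors, and let $\mA'$ be the set of these neighbors. In the latter case, Lemma~\ref{lem:grassmann}(1) with $j=1$ shows that each member of $\mA'$ has at most $2\varepsilon^2L \le 2\varepsilon|\mA'|$ neighbors in $\mA'$.

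In both cases $q/|\mA'| \le \varepsilon^2$, and the proportion of pairs of neighbors in $\mA'$ is at most $2\varepsilon$. Since $\mC(\mA_q) \subseteq \mC(\mA')$, the result follows from~\eqref{eq:second}.
\end{proof}

\section{Cones and Sets of Matrices}\label{sec:appl}

Our method also applies when the two dimensions do not add up to that of the ambient space. This gives a bound for the problem of counting the subspaces that avoid a cone~\cite[Problem~5]{GR}, in terms of the number of subspaces inside the cone.

\begin{proposition}\label{prop:cone}
Let $\dim X=N \ge k+m$, and let $K \subseteq X$ be closed under scalar multiplication. Let $\mA$ be the set of $m$-subspaces contained in $K$, and let $\mB$ be the set of $k$-subspaces that meet $K$ only in $0$. Then
$$|\mA|\,|\mB| \le \kappa_q^k\,q^{km}\qb{N-m}{k}\qb{N-k}{m}.$$
\end{proposition}

\begin{proof}
Let $R(N,k)$ be the largest product of the sizes of a family of $m$-subspaces and a family of $k$-subspaces of an $N$-space such that members of different families meet trivially. An $m$-space lies in $[N-m]$ spaces of dimension $m+1$. So Lemma~\ref{lem:average} and~\eqref{eq:fu} give
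$$R(N,k) \le \kappa_q\,q^m\,\frac{[N-m]}{[k]}\,R(N-1,k-1).$$
Iterate $k$ times and use $R(N-k,0)=\qb{N-k}{m}$.
\end{proof}

If $K$ is a subspace of codimension $k$, then $|\mA|\,|\mB|=q^{k(N-k)}\qb{N-k}{m}$. Hence for $q=2$ the bound is sharp up to a factor smaller than $4$, for all $N$, $k$ and $m$.

\begin{corollary}
Let $S,T \subseteq \F_q^{n \times n}$ be such that $M-M'$ is invertible for all $M \in S$ and $M' \in T$. Then
$$|S|\,|T| \le \kappa_q^n\,q^{n^2}.$$
In particular, $|S|\,|T| \le 2^{n^2}$ for $q=2$, and $|S|\,|T| \le (4/3)^n\,3^{n^2}$ for $q=3$.
\end{corollary}

\begin{proof}
The graphs of $M$ and $M'$ are complements in $\F_q^{2n}$ exactly when $M-M'$ is invertible. Apply Theorem~\ref{thm:main} with $k=m=n$.
\end{proof}

For $q=2$, the sets $S=\{0\}$ and $T=\mathrm{GL}_n(\F_2)$ come within a factor $4$ of this bound.

\begin{remark}\label{rem:mrd}
The MRD codes of minimum distance $d$ in $\F_q^{n \times n'}$, with $n \le n'$, are the common complements of $\qb{n}{d-1}$ subspaces~\cite{GR}. This family is not extremal in general. For instance, when $n=n'=d=3$ it has about $q^2$ members, while the proportion of its common complements is of order $q^{-3}$ by~\cite{GL}. Our results therefore do not improve the exponent of~\cite[Theorem~5.9]{GR}. By Example~\ref{ex:schubert}, an argument that uses only the size of the family cannot bound the density of MRD codes by less than a constant times $q^{-1}\qb{n}{d-1}^{-1}$.
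\end{remark}

\appendix

\section{The Ternary Constant}

The argument below splits the points in two and bounds the fibers of a restriction map. It is in the spirit of the induction used by Kupavskii and Weltge~\cite{KW} for real vectors with binary scalar products.

\begin{proof}[Proof that $\kappa_3 \le 4/3$]
Let $U$ be a set of $f \ge 1$ non-zero functionals on $\F_3^d$, and let $V$ be a set of $u \ge 1$ non-zero vectors, both taken up to sign. Assume that no member of $U$ vanishes at a member of $V$. We show by induction on $d$ that
$$fu \le g_d:=4\cdot 3^{d-2}.$$
This is clear for $d \le 2$, so let $d \ge 3$. By duality we may assume $f \ge u$, and then also $f \ge 3$.

If $V$ lies in a hyperplane, then restriction to this hyperplane is at most $3$-to-$1$ on $U$, and $fu \le 3g_{d-1}=g_d$. So assume that $V$ spans $\F_3^d$.

Choose distinct $h,h' \in U$, and put $w_0=h-h'$ and $w_1=h+h'$. Exactly one of $w_0$ and $w_1$ vanishes at each member of $V$. This splits $V$ into two non-empty parts $V_i \subseteq \ker w_i$. Let $u_i=|V_i|$, and let $c_i \ge 1$ be the codimension of the span of $V_i$. We may assume $c_0 \le c_1$.

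Extend a basis of the span of $V_i$ by $c_i$ vectors of $V$. A member of $U$ is determined by its restriction to this span and by its values on the added vectors, which are $\pm 1$. So restriction to the span is at most $2^{c_i}$-to-$1$, and induction gives
\begin{equation}\label{eq:t1}
fu_i \le 2^{c_i}g_{d-c_i}=(2/3)^{c_i}g_d.
\end{equation}
Adding these two bounds proves the claim, unless $(c_0,c_1)$ is $(1,1)$ or $(1,2)$.

Next, suppose that two members $\ell,\ell'$ of $U$ agree on $\ker w_i$, after a suitable choice of signs. Then $\ell-\ell'=\pm w_i$. At each vector of $V_{1-i}$ their values are non-zero and distinct, so $z=\ell+\ell'$ vanishes on $V_{1-i}$. On the other hand, $z$ vanishes at no vector of $V_i$. Up to sign, there are at most $3^{c_{1-i}-1}$ functionals $z$ with these two properties, and each of them determines the pair $\{\ell,\ell'\}$. So $U$ has at least $f-3^{c_{1-i}-1}$ distinct restrictions to $\ker w_i$, and induction gives
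\begin{equation}\label{eq:t2}
\bigl(f-3^{c_{1-i}-1}\bigr)u_i \le g_d/3.
\end{equation}

If $(c_0,c_1)=(1,1)$, then~\eqref{eq:t2} gives $(f-1)u \le 2g_d/3$. As $f \ge 3$, this implies $fu \le g_d$.

Finally, let $(c_0,c_1)=(1,2)$ and suppose that $fu>g_d$. By~\eqref{eq:t2} we have $(f-3)u \le 2g_d/3<2fu/3$, so $f \le 8$. Then $g_d<fu \le 64$, which forces $d \le 4$.

If $d=3$, then $u_1=1$ and $u_0 \ge 2$, while $fu_0 \le 8$ by~\eqref{eq:t1}. Thus $f \le 4$ and $fu \le 12=g_3$.

If $d=4$, then $fu>36$ gives $f \in \{7,8\}$. By~\eqref{eq:t1} we have $fu_0 \le 24$, so $u_0 \le 3$. By~\eqref{eq:t2} we have $(f-1)u_1 \le 12$. Hence $fu \le 7\cdot 5$ if $f=7$, and $fu \le 8\cdot 4$ if $f=8$.

Both cases contradict $fu>g_d$.
\end{proof}

\end{document}
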